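\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\Ostar}{O^{*}}

\begin{document}

\pagestyle{headings}

\title{Counting Paths and Packings from Both Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Short proofs are given for the results of Bj\"orklund, Husfeldt, Kaski, and
Koivisto on counting in halves. Their main theorem says that the weighted
disjoint pairs from two set families on $n$ elements can be summed with
$O(n\ell)$ operations, where $\ell$ is the total size of the lower sets of
the families. It is proved here by branching on one element, with no
transform. Their bounds $\binom{n}{k/2}$ and $\binom{n}{mk/2}$, up to
polynomial factors, for counting $k$-edge paths and $m$-set $k$-packings are
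proved by interpolating one univariate polynomial from the smallest and the
largest subsets of the universe. For paths, and for packings with constant
$m$, this takes only polynomial space.
\end{abstract}

\section{Introduction}

Many counting problems become easy once elements are allowed to repeat. Walks
are easier to count than paths, tuples of sets are easier than packings, and
arbitrary pairs of sets are easier than disjoint pairs. The difficulty lies
in discarding the objects with a repetition. Bj\"orklund, Husfeldt, Kaski,
and Koivisto \cite{halves} gave a general tool for this. Their main theorem
is an algorithm for the \emph{Disjoint Sum} problem, which asks for a
weighted count of the disjoint pairs from two set families. By cutting
objects in half, they deduced that the $k$-edge paths of an $n$-vertex graph
can be counted in time $\Ostar\big(\binom{n}{k/2}\big)$, and the $k$-packings
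of a family of $m$-subsets of an $n$-set in time
$\Ostar\big(\binom{n}{mk/2}\big)$. Here and below, $\Ostar$ hides a factor
polynomial in $n$, $k$, and $m$.

This paper gives simpler proofs. In Sect.~2 we prove the main theorem, over
any ring and with the original bounds on operations and storage, by branching
on a single element. One identity shows that the branching preserves the
answer, and a second shows that it preserves the total size. In Sect.~3 we
count paths by an independent argument that needs neither halves nor disjoint
sums. The average number of walks inside an $i$-element vertex set is a
polynomial in $i$ whose top coefficient counts the paths. Since large sets
are as few as small ones, the polynomial can be interpolated cheaply by
taking half of the points at each end of the range $0,1,\ldots,n$. In Sect.~4
we do the same for packings. The argument does not require $k$ to be even.

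\subsection{Related Work and Discussion}

The proof of the Disjoint Sum theorem in \cite{halves} expands the sum by
inclusion--exclusion, restricts the expansion to the lower sets of the two
families, and evaluates its terms by a trimmed zeta transform. The transform
is specified through $n+1$ auxiliary tables, whose recurrence needs an
induction of its own; for this the reader is referred to earlier work such as
\cite{trimmed}. The method goes back to Kennes \cite{Kennes} and Yates
\cite{Yates}. Another route \cite{intersection} composes two trimmed
transforms and then solves linear systems. For uniform families, Kaski,
Koivisto, and Korhonen \cite{monotone} avoid subtraction, at the price of a
bound that is weaker when the sets are large.

Our proof combines two familiar ideas. One is to treat inclusion--exclusion
as a branching rule, as do Bax \cite{Bax} and Nederlof, van Rooij, and van
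Dijk \cite{NRD}. The other is to split a lower set into the deletion and the
link of an element, as in the usual induction for the Sauer--Shelah lemma
\cite{Sauer}. When the branching is unwound, it evaluates the same expansion
as \cite{halves}. The gain is that neither the expansion nor the transform
has to be stated or verified, and that the lower sets are never constructed:
they occur only in the analysis.

For paths and packings, the simplest earlier algorithm we know is Pratt's
\cite{Pratt}. It sums the multilinear coefficients of a form of degree $d$ by
evaluating the form at the $\pm1$ vectors with at most $d/2$ minus signs. The
polynomial-space bounds of Theorems~\ref{thm:path} and~\ref{thm:polypack},
which for paths and for constant $m$ improve on \cite{halves} by exponential
factors, already follow from his work. Its correctness rests on Lee's
explicit power-sum decomposition of the elementary symmetric polynomials
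\cite{Lee}, which has one form for odd $d$ and another for even $d$. The
argument in Sect.~3 needs no such identity, only double counting and
Lagrange's formula. Arvind, Chatterjee, Datta, and Mukhopadhyay \cite{ACDM}
give a further route, through rectangular permanents. For constant $k$ the
exponent $k/2$ has been beaten \cite{BKK,CDM}, and the first of these papers
also recovers a count from a Vandermonde system.

The averaging in Sect.~3 is the symmetrization of Minsky and Papert
\cite{MP}. The quantities being averaged are those of the classical sieves
for Hamiltonian paths \cite{KGK,Karp} and set partitions \cite{BHK}.
Interpolating from the smallest sets alone would give the familiar Ryser-type
formula, with sets of size up to $d$. Friedland and Gurvits
\cite[Sect.~7.2]{FG} use the sets of size less than $d$ together with the
full set. What we add, and have not seen elsewhere, is to divide the points
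evenly between the two ends.

\section{The Disjoint Sum Problem}

An instance consists of two set families $\cA$ and $\cB$ with weights
$\alpha\colon\cA\to R$ and $\beta\colon\cB\to R$ in a ring $R$, which need
not be commutative. Sets outside a family have weight $0$. The task is to
compute
\[
  \alpha\boxtimes\beta \;=\; \sum_{A\cap B=\emptyset}\alpha(A)\,\beta(B)\;.
\]
The \emph{lower set} $\down\cA$ consists of all subsets of members of $\cA$.
Put $\ell=|\down\cA|+|\down\cB|$, and let $n\geq1$ be the number of elements
that occur in the two families.

Given an element $x$, we can either forget it or insist on it. This yields
two weighted families in which $x$ no longer occurs:
\begin{align*}
  \cA'  &= \{A\setminus\{x\} : A\in\cA\}\;, &
  \alpha'(S)  &= \alpha(S)+\alpha(S\cup\{x\})\;,\\
  \cA'' &= \{A\setminus\{x\} : x\in A\in\cA\}\;, &
  \alpha''(S) &= \alpha(S\cup\{x\})\;.
\end{align*}
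Do the same for $\cB$ and $\beta$. Then
\begin{equation}\label{eq:value}
  \alpha\boxtimes\beta
  \;=\; \alpha'\boxtimes\beta' \;-\; \alpha''\boxtimes\beta''\;,
\end{equation}
because the first term on the right sums $\alpha(A)\beta(B)$ over the pairs
with $A\cap B\subseteq\{x\}$, and the second over the pairs with
$A\cap B=\{x\}$. Also,
\begin{equation}\label{eq:size}
  |\down\cA| \;=\; |\down\cA'|+|\down\cA''|\;,
\end{equation}
and likewise for $\cB$, because the sets in $\down\cA$ that avoid $x$ form
$\down\cA'$, and the others, with $x$ removed, form $\down\cA''$.

The algorithm keeps a collection of instances, initially just the input, and
runs one round for each of the $n$ elements $x$. The round replaces every
instance $(\alpha,\beta)$ by $(\alpha',\beta')$ and $(-\alpha'',\beta'')$,
and drops the instances that have an empty family. By (\ref{eq:value}), the
values of the instances always add up to the answer. By (\ref{eq:size}),
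their lower sets, and hence their families, always have at most $\ell$
members in total. Each round therefore takes $O(\ell)$ operations and
storage. After the last round every family is $\{\emptyset\}$, so the answer
is a sum of at most $\ell$ products.

To implement a round in linear time, keep each family as a list sorted by
incidence vector, with the coordinates in the order of the rounds; one radix
sort at the start costs $O(n\ell)$. The sets that contain $x$ then form the
tail of the list. Removing $x$ from them gives $\cA''$, and merging the
result with the head gives $\cA'$, both again sorted. This completes the
proof of the main theorem of \cite{halves}.

\begin{theorem}\label{thm:ds}
For families $\cA$ and $\cB$ on $n$ elements, with weights in any ring,
$O\big(n\,(|\down\cA|+|\down\cB|)\big)$ ring and set operations and storage
for $O\big(|\down\cA|+|\down\cB|\big)$ ring elements suffice to compute
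$\alpha\boxtimes\beta$.
\end{theorem}

Note that neither $\cA'$ nor $\cA''$ has more members than $\cA$. If the
instances are processed depth first, the storage is thus also bounded by
$O\big(n\,(|\cA|+|\cB|)\big)$ ring elements, however large the lower sets
are.

\section{Paths}

A $k$-edge \emph{walk} in an $n$-vertex graph is a sequence
$v_0v_1\cdots v_k$ of vertices in which consecutive ones are adjacent. Its
\emph{support} $\{v_0,v_1,\ldots,v_k\}$ has at most $k+1$ elements, and the
walk is a \emph{path} when it has exactly $k+1$. For a vertex set $Y$, the
walks with support inside $Y$ are easy to count: add up the entries of the
$k$th power of the adjacency matrix of the subgraph induced by $Y$.

We will use nothing else about walks, so consider any finite collection of
objects, each with a support of at most $d$ elements in an $n$-element set
$N$, where $d\leq n$. Let $c_j$ be the number of objects whose support has
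size $j$; we want $c_d$. Let $w(Y)$ be the number of objects whose support
lies inside $Y$, and let $P(i)$ be the average of $w(Y)$ over the $i$-element
subsets $Y$ of $N$. Every $i$-set contains $\binom{i}{j}$ of the
$\binom{n}{j}$ sets of size $j$. By symmetry, a fixed $j$-set therefore lies
in a fraction $\binom{i}{j}\big/\binom{n}{j}$ of the $i$-sets, and so
\[
  P(i) \;=\; \sum_{j=0}^{d} c_j\,\binom{i}{j}\Big/\binom{n}{j}
  \qquad\text{for } i=0,1,\ldots,n\;.
\]
The right-hand side is a polynomial in $i$ of degree at most $d$, and its
coefficient of $i^d$ is $c_d\big/\big(d!\binom{n}{d}\big)$. Hence, for
\emph{any} set $I\subseteq\{0,1,\ldots,n\}$ of $d+1$ points, Lagrange's
formula gives
\begin{equation}\label{eq:lagrange}
  c_d \;=\; d!\,\binom{n}{d}\,
  \sum_{i\in I}\frac{P(i)}{\prod_{j\in I\setminus\{i\}}(i-j)}\;.
\end{equation}

Computing $P(i)$ takes $\binom{n}{i}$ evaluations of $w$, so we choose the
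cheapest points. With $h=\lfloor d/2\rfloor$, let $I$ consist of the $h+1$
smallest and the $d-h$ largest of the numbers $0,1,\ldots,n$. These are
distinct because $d\leq n$. Since $d-h\leq h+1$, every $i\in I$ has $i\leq h$
or $n-i\leq h$. Since $h\leq n/2$, it follows that
$\binom{n}{i}\leq\binom{n}{h}$. We summarize.

\begin{lemma}\label{lem:ends}
The number $c_d$ is given by (\ref{eq:lagrange}) in terms of at most
$(d+1)\binom{n}{h}$ values $w(Y)$, where $h=\lfloor d/2\rfloor$ and each $Y$
has $|Y|\leq h$ or $|N\setminus Y|\leq h$.
\end{lemma}

The sets $Y$ can be generated one at a time, keeping only $d+1$ running sums.
If the values $w(Y)$ have polynomially many bits, then so do all the rational
numbers in (\ref{eq:lagrange}).

For paths we may assume $1\leq k<n$. Apply the lemma to the $k$-edge walks
with $d=k+1$, and halve the result if a path is to be identified with its
reversal. Here $w(Y)\leq n^{k+1}$ and
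$\binom{n}{h}\leq n\binom{n}{\lfloor k/2\rfloor}$, which proves the next
theorem.

\begin{theorem}\label{thm:path}
Time $\Ostar\big(\binom{n}{\lfloor k/2\rfloor}\big)$ and polynomial space
suffice to count the $k$-edge paths of an $n$-vertex graph.
\end{theorem}

\section{Set Packing}

Let $\cF$ be a family of $m$-element subsets of an $n$-element set $N$, given
as a sorted read-only list. A \emph{$k$-packing} is a subfamily of $k$
pairwise disjoint sets. We assume $m\geq1$, $k\geq2$, and $mk\leq n$, the
other cases being trivial.

Take as objects all $k$-tuples of members of $\cF$, with repetitions allowed,
and let the support of a tuple be its union. The support has at most $d=mk$
elements, with equality precisely when the $k$ sets are pairwise disjoint.
Thus the number of $k$-packings is $c_d/k!$. Moreover,
\[
  w(Y)=a(Y)^k\;,\qquad\text{where}\quad a(Y)=|\{F\in\cF : F\subseteq Y\}|\;.
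\]
One pass through $\cF$ finds $a(Y)$, so Lemma~\ref{lem:ends} applies at once.

\begin{theorem}\label{thm:polypack}
Time $\Ostar\big(|\cF|\binom{n}{\lfloor mk/2\rfloor}\big)$ and polynomial
space suffice to count the $k$-packings of $\cF$. For constant $m$, the
factor $|\cF|\leq n^m$ can be omitted.
\end{theorem}

When $m$ grows, we remove the factor $|\cF|$ by tabulating $a$ in advance.
Put $h=\lfloor mk/2\rfloor$, so that $m\leq h\leq n/2$, and let $\cB$ consist
of the subsets of $N$ of size at most $h$. Then $|\cB|\leq(h+1)\binom{n}{h}$,
and we need $a(B)$ and $a(N\setminus B)$ for all $B\in\cB$.

If $|B|\leq m$, then $a(B)$ is $1$ for $B\in\cF$ and $0$ otherwise. For
larger $B$, double counting gives the recurrence
\[
  (|B|-m)\,a(B) \;=\; \sum_{x\in B} a(B\setminus\{x\})\;.
\]

For the complements we reuse the branching of Sect.~2. Write
$\alpha\boxtimes B$ for the total weight of the sets disjoint from $B$, so
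that $a(N\setminus B)=\alpha\boxtimes B$ when $\alpha$ is the indicator
function of $\cA=\cF$. For a single set $B$, identity (\ref{eq:value}) reads
\[
  \alpha\boxtimes B \;=\;
  \begin{cases}
    \alpha'\boxtimes B & \text{if } x\notin B\;,\\
    \alpha'\boxtimes(B\setminus\{x\})-\alpha''\boxtimes(B\setminus\{x\})
      & \text{if } x\in B\;.
  \end{cases}
\]
So the table of values for $(\alpha,\cB)$ follows from the tables for
$(\alpha',\cB')$ and $(\alpha'',\cB'')$ with at most $|\cB|$ subtractions.
The recursion stops when a family is empty or no elements remain. By
(\ref{eq:size}), each of its levels handles at most
$|\down\cF|+|\down\cB|\leq2|\cB|$ sets. Both tables therefore take time
$\Ostar\big(\binom{n}{h}\big)$, and Lemma~\ref{lem:ends} gives the bound for
all $m$.

\begin{theorem}\label{thm:pack}
Time $\Ostar\big(\binom{n}{\lfloor mk/2\rfloor}\big)$ suffices to count the
$k$-packings of a family of $m$-element subsets of an $n$-element set.
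\end{theorem}

One secondary bound of \cite{halves} is incomparable with
Theorem~\ref{thm:polypack} when $m$ grows, namely time
$\Ostar\big(5^{h}\binom{n}{h}\big)$ in polynomial space, proved there for
even $k$. We have no simplification of it, and record the argument of
\cite{halves} for completeness. For $|S|=h$, inclusion--exclusion shows that
$\pi(S)=\sum_{Y\subseteq S}(-1)^{h-|Y|}a(Y)^{k/2}$ is the number of ordered
$(k/2)$-packings with union $S$. Unwinding (\ref{eq:value}) gives
$c_d=\pi\boxtimes\pi
=\sum_{|X|\leq h}(-1)^{|X|}\big(\sum_{S\supseteq X}\pi(S)\big)^2$,
and exchanging the sums over $S$ and $Y$ gives
\[
  \sum_{S\supseteq X}\pi(S) \;=
  \sum_{Y:\,|X\cup Y|\leq h}(-1)^{h-|Y|}
  \binom{n-|X\cup Y|}{h-|X\cup Y|}\,a(Y)^{k/2}\;.
\]
Find $a(Y)$ by looking up every $F\subseteq Y$ in $\cF$. Each of the $|\cB|$
possible unions $X\cup Y$ arises from at most $5^h$ triples $(X,Y,F)$, which
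gives the bound.

\end{document}
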